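# A Short Proof that Sampford Rounding Is Monotone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomized apportionment gives each party the integer part of its proportional share of seats and distributes the remaining seats by lottery. Correa, Gölz, Schmidt-Kraepelin, Tucker-Foltz, and Verdugo (2024) proved that the lottery of Sampford (1967) is *selection monotone*: shifting support towards a set of parties cannot make it less likely that exactly these parties win the remaining seats. Their proof, like the later proof of a stronger property by Aziz, Mackenzie, and Suzuki (2026), differentiates a quotient and then bounds terms of opposite signs against each other.

We give a self-contained, one-page proof of selection monotonicity that needs neither derivatives nor estimates. It rests on a counting identity that turns Sampford's normalizing constant into a weighted average. When a member of the set gains support, the largest term of this average loses weight.

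## 1 Introduction

Seats in a parliament cannot be split, so a party's proportional share usually has to be rounded. Grimmett [6] suggested rounding at random, which can give every party its exact share in expectation. Once the integer parts have been handed out, the parties are left with *residues* $p_1,\dots,p_n\in[0,1)$, whose sum $k$ is the number of vacant seats. A *rounding rule* then draws $k$ distinct parties, including each party $i$ with probability $p_i$.

A coalition cares about more than its members' individual chances, since a majority may require all of them to be rounded up together. Correa et al. [4] showed that, under several standard rounding rules, this event can become less likely when the coalition gains votes. Their main theorem is that Sampford's rule [7] avoids the paradox. The theorem is easy to state, but its existing proofs rest on delicate calculations. This leads us to ask:

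> *Can Sampford's probabilities be written in a form that makes their monotonicity visible?*

### 1.1 A Motivating Example

Suppose that four parties compete for $k=2$ seats, and consider the coalition $T=\{1,2\}$. Sampford's rule assigns a weight to each pair of parties (see Eq. (1) below) and picks a pair with probability proportional to its weight. The table shows what happens when party 1 gains at the expense of party 4.

| | Residues | Weight of $T$ | Total weight | Probability of $T$ |
|---|---|---|---|---|
| Before | $(0.8,\,0.8,\,0.2,\,0.2)$ | $0.16384$ | $0.2688$ | $\approx 0.610$ |
| After | $(0.9,\,0.8,\,0.2,\,0.1)$ | $0.15552$ | $0.2212$ | $\approx 0.703$ |

The coalition has grown, yet its weight has *dropped*. Its probability rises only because the total weight, in general a sum of $\binom nk$ terms, drops faster. A proof has to explain why this always happens.

### 1.2 Our Approach and Results

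We give a new proof of the following theorem.

**Theorem 1 (Correa et al. [4]).** *Suppose that $\vec p,\vec p\,'\in[0,1)^n$ both have the integer sum $k$, and that $T$ is a set of $k$ parties with $p_i'\ge p_i$ for $i\in T$ and $p_j'\le p_j$ for $j\notin T$. If $S$ and $S'$ are the outcomes of Sampford rounding on $\vec p$ and $\vec p\,'$, then*
$$\mathbb P[S'=T]\ \ge\ \mathbb P[S=T].$$

The weight of $T$ is a product of two factors. The first is the probability that independent coin flips select exactly $T$, which clearly grows with the coalition. The second, $s=\sum_{i\in T}(1-p_i)$, shrinks, and it causes the drop in our example.

Our main observation is that the total weight, divided by $s$, is a *weighted average of the probabilities of $k$ nested events*. Any given member of $T$ can be labeled so that raising its residue leaves these probabilities unchanged and takes weight away from the largest one. The average therefore falls. The parties outside of $T$ are easier still, because they do not appear in $s$.

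### 1.3 Related Work

Our starting point is due to Correa et al. [4], who discovered that the total weight equals the expected amount by which an independent sample falls short of size $k$. In the arXiv version of their paper, they go on to compute a directional derivative of this expectation, bound the expectation by a variance, and control its derivative with a union bound. They combine these steps through the quotient rule and a case distinction on the size of $s$, and then integrate. We keep only their identity, which we reprove as Lemma 2. The computation we use for it is familiar from the Stein–Chen method [3]. For equal residues, it gives de Moivre's formula for the mean absolute deviation of a binomial variable (see [5]).

Aziz, Mackenzie, and Suzuki [1] proved that Sampford's method even satisfies *threshold monotonicity*, as conjectured in [4]. This yields a second proof of Theorem 1. They compute the derivative of a threshold probability, expand a covariance that appears in it, and bound this covariance using Newton's inequalities and a coefficient estimate. If one specializes their argument to Theorem 1, Newton's inequalities become unnecessary, but the derivative formula, the covariance, and the coefficient estimate remain. Like them, we extend Sampford's formula to vectors that do not sum to $k$, so that residues can be changed separately. We use a different extension, whose monotonicity can be read off directly.

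Our Lemma 3 is related to the "new better than used in expectation" property from reliability theory [2]. We are not aware of an earlier use of the weighted-average formula behind it in the study of Sampford's rule. None of the results cited here is needed for our proof.

## 2 Preliminaries

We write $[m]=\{1,\dots,m\}$ and $x^+=\max(x,0)$. The set of parties is $[n]$. For any $\vec p\in[0,1)^n$, the *Poisson sample* $B\subseteq[n]$ includes each party $i$ independently with probability $p_i$, so that
$$\mathbb P[B=A]=\prod_{i\in A}p_i\prod_{j\notin A}(1-p_j).$$

Now let $\vec p$ sum to an integer $k$. If $k=0$, *Sampford rounding* returns $S=\emptyset$. Otherwise, it makes $k$ independent draws from $[n]$, the first with probabilities proportional to $p_i$ and the others with probabilities proportional to $p_i/(1-p_i)$. It repeats this experiment until the $k$ draws are distinct, and returns the set $S$ of drawn parties.

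The probability of a set $A$ of size $k$ is thus proportional to
$$\sum_{i\in A}p_i\prod_{j\in A\setminus\{i\}}\frac{p_j}{1-p_j}\;=\;\Big(\sum_{i\in A}(1-p_i)\Big)\prod_{j\in A}\frac{p_j}{1-p_j}.$$
Multiplying by $\prod_{j\in[n]}(1-p_j)$, which does not depend on $A$, we obtain
$$\mathbb P[S=A]=\frac{f(A)}{\sum_{|A'|=k}f(A')},\qquad\text{where}\quad f(A):=\mathbb P[B=A]\sum_{i\in A}(1-p_i).\tag{1}$$

## 3 Monotonicity of Sampford Rounding

Theorem 1 is trivial for $k=0$, so we fix $k\ge1$ and label the parties such that $T=[k]$. For every $\vec p\in[0,1)^n$, *whether or not it sums to $k$*, define
$$s:=\sum_{i\in T}(1-p_i)\qquad\text{and}\qquad D:=\mathbb E\big[(k-|B|)^+\big].$$
Both are positive, since $p_i<1$ for all $i$ and hence $\mathbb P[B=\emptyset]>0$. We first identify $D$ with the denominator in Eq. (1).

**Lemma 2 (Correa et al. [4]).** *If $\sum_{i\in[n]}p_i=k$, then $D=\sum_{|A|=k}f(A)$.*

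*Proof.* By assumption, $k-|B|=\sum_{i\in[n]}(p_i-\mathbf 1\{i\in B\})$. Conditioning the $i$th summand on whether $i\in B$, we get
$$
\begin{aligned}
D&=\sum_{i\in[n]}\mathbb E\big[(p_i-\mathbf 1\{i\in B\})\cdot\mathbf 1\{|B|<k\}\big]\\
&=\sum_{i\in[n]}(1-p_i)\,p_i\,\Big(\mathbb P\big[|B\setminus\{i\}|<k\big]-\mathbb P\big[|B\setminus\{i\}|<k-1\big]\Big)\\
&=\sum_{i\in[n]}(1-p_i)\,\mathbb P\big[i\in B,\ |B|=k\big]\;=\;\sum_{|A|=k}f(A).\qquad\square
\end{aligned}
$$

Next, we count the shortfall $(k-|B|)^+$ in a second way, by filling the vacant seats with members of $T$.

**Lemma 3.** *On $[0,1)^n$, the ratio $D/s$ is nonincreasing in $p_i$ for every $i\in T$.*

*Proof.* Since $D$ and $s$ are symmetric in $p_1,\dots,p_k$, it suffices to consider $p_1$.

Go through the parties $1,\dots,k$ in order, and add each one that is missing from $B$ as long as the set has fewer than $k$ members. This adds exactly $(k-|B|)^+$ parties. Party $i$ is added if and only if $i\notin B$ and $|B\cup[i]|\le k$. These two events are independent, because the second depends only on $B\setminus[i]$. Hence,
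$$\frac Ds=\sum_{i=1}^k\frac{1-p_i}{s}\,c_i,\qquad\text{where}\quad c_i:=\mathbb P\big[|B\cup[i]|\le k\big].\tag{2}$$
This is a weighted average of numbers $c_1\ge c_2\ge\dots\ge c_k$, none of which depends on $p_1$. Raising $p_1$ lowers $s$, so it moves weight from $c_1$ to each of $c_2,\dots,c_k$. This cannot increase the average. $\square$

The theorem now follows by changing the residues inside and outside of $T$ separately.

*Proof of Theorem 1.* We may assume that $p_i>0$ for all $i\in T$, since otherwise $\mathbb P[S=T]=0$. Consider the function
$$F:=\frac{s\cdot\mathbb P[B=T]}{D}$$
on $[0,1)^n$. By Eq. (1) and Lemma 2, we have $F(\vec p)=\mathbb P[S=T]$ and $F(\vec p\,')=\mathbb P[S'=T]$. We pass from $\vec p$ to $\vec p\,'$ one coordinate at a time and check that $F$ never decreases.

*Raising $p_i$ for $i\in T$.* The probability $\mathbb P[B=T]$ increases, and $D/s$ does not increase by Lemma 3.

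*Lowering $p_j$ for $j\notin T$.* The value of $s$ stays the same, and no term increases in the sum
$$\frac{D}{\mathbb P[B=T]}=\sum_{A\subseteq[n]}(k-|A|)^+\prod_{i\in T\setminus A}\frac{1-p_i}{p_i}\prod_{\ell\in A\setminus T}\frac{p_\ell}{1-p_\ell}.$$

Therefore, $F(\vec p\,')\ge F(\vec p)$. $\square$

## 4 Conclusion

Selection monotonicity comes down to counting the expected shortfall of a Poisson sample in two ways. One count gives Sampford's normalizing constant, and the other gives the weighted average in Eq. (2).

The argument also says how much the coalition gains. Raising $p_i$ to $p_i'$ multiplies $\mathbb P[B=T]$ by $p_i'/p_i$, and thus multiplies $F$ by at least this factor. So, in the setting of Theorem 1 and with positive residues in $T$,
$$\mathbb P[S'=T]\ \ge\ \mathbb P[S=T]\cdot\prod_{i\in T}\frac{p_i'}{p_i}.$$

Our proof uses the product form of the probability of a single set, and it does not directly extend to the unions of outcomes that matter for threshold monotonicity. It would be interesting to know whether the theorem of Aziz et al. [1] has a similar counting proof.
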